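\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ii}{{\rm i}}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of stability for inverse random source problems]{A short proof of stability for inverse source problems of the Helmholtz equation driven by white noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We give a short proof of the H\"older and logarithmic stability estimates of Li and Liang for the strength of a white noise source in the three-dimensional Helmholtz equation. The boundary correlations are tested against a single pair of solutions, chosen at the frequency where the Fourier transform of the strength is largest. In an inhomogeneous medium we construct this pair by Fourier series, and the resulting error is a fixed fraction of the main term. The argument also covers the difference of two strengths, improves the dependence on the wave number, and triples the logarithmic exponent at a fixed wave number. For a single strength it gives a H\"older estimate in both kinds of media.
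\end{abstract}

\section{Introduction}

Measurements at one frequency do not determine a deterministic source, because some sources do not radiate. The situation is better for a spatially uncorrelated random source, whose strength is determined by the correlations of the radiated field \cite{Dev,HRS}. It is then natural to ask how stable this determination is.

For white noise sources in three dimensions, Li and Liang \cite{LL} proved a H\"older estimate in a homogeneous medium and a logarithmic estimate in an inhomogeneous one. Their method has been carried over to the polyharmonic equation \cite{LLL} and to Maxwell's equations \cite{WXZ}. Mickan and Hohage \cite{MH} obtained sharper H\"older-logarithmic estimates for differences of strengths in a homogeneous medium. The sign of the strength has also been exploited. Li, Liang, and Wang \cite{LLW} bounded its $L^1$ norm in a homogeneous medium by correlating opposite far-field directions. For the fractional Helmholtz equation, Qiu, Xu, and Zhao \cite{QXZ} proved Lipschitz stability in $L^1$ and H\"older stability in $L^\infty$ for ordered pairs of strengths. Our purpose is to give a short and self-contained proof of both theorems of \cite{LL}.

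Let $B_r=\{x\in\R^3:|x|<r\}$ and $k>0$. The field $u$ satisfies
\begin{equation}\label{eq:main}
Lu:=\Delta u+k^2(1+q)u=f\quad\text{in }\R^3,\qquad f=\sqrt{\mu}\,\dot W,
\end{equation}
together with the Sommerfeld radiation condition. Here $\dot W$ is real spatial white noise, and $q\in C^1(\R^3)$ is compactly supported in $B_1$ with $\Im q\ge0$. The strength $\mu\geq0$ belongs to $H^s_0(B_1)$ with $s>3$, by which we mean that it lies in $H^s(\R^3)$ and vanishes outside $B_1$. Fix $R>1$ and let $\nu$ be the outer unit normal of $\partial B_R$. The data are the functions
\begin{gather*}
F_1(x,y)=\E[u(x)u(y)],\qquad F_2(x,y)=\E[u(x)\partial_\nu u(y)],\\
F_3(x,y)=\E[\partial_\nu u(x)\partial_\nu u(y)]
\end{gather*}
on $\partial B_R\times\partial B_R$, and their size is
\[
M=\max_{1\le j\le 3}\|F_j\|_{L^2(\partial B_R\times\partial B_R)}.
\]

It costs nothing to compare two strengths $\mu_1,\mu_2$. We therefore allow $\mu=\mu_1-\mu_2$, and then $F_j$ denotes the difference of the corresponding correlations. The setting of \cite{LL} is $\mu_2=0$, in which $\mu\ge0$.

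We assume the a priori bound $\|\mu\|_{H^s(\R^3)}\le K$. Such a bound is implicit in the constant $c_0$ of \cite[Lemma 3.1]{LL}. It cannot be omitted, since $M$ scales linearly with $\mu$ and the estimates are sublinear in $M$. Throughout, $C$ denotes a positive constant that depends only on $s$, $R$, $K$, and $\|q\|_{C^1}$. It never depends on $k$.

\begin{theorem}\label{thm:homo}
Let $q\equiv0$. If $\mu\ge0$, or if $k>M^{-1/s}$, then
\begin{equation}\label{est:homo}
\|\mu\|_{L^\infty(B_1)}\le C(1+k)^{2(1-\frac3s)}M^{1-\frac3s}.
\end{equation}
\end{theorem}

\begin{theorem}\label{thm:inhomo}
For every $k>0$ and $0<\beta\le s-3$,
\begin{equation}\label{est:log}
\|\mu\|_{L^\infty(B_1)}\le C(1+k)^{4\beta}\bigl(\ln(3+M^{-1})\bigr)^{-\beta},
\end{equation}
where the right-hand side is zero if $M=0$. If $\mu\ge0$, then also
\begin{equation}\label{est:holder}
\|\mu\|_{L^\infty(B_1)}\le e^{C(1+k)^4}M^{1-\frac3s}.
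\end{equation}
\end{theorem}

Theorem 1.1 of \cite{LL} is \eqref{est:homo} for large $k$, with a constant $O(k^{5(1-3/s)})$. Theorem 1.2 of \cite{LL} is \eqref{est:log} for $\beta=\frac s3-1$, with a constant $O(k^{5\beta})$ and under the assumption $q\in C^{1,\alpha}$. Both are thus contained in the theorems above.

The proof in \cite{LL} follows the scheme of \cite{Ale,HH}. It estimates every Fourier coefficient of $\mu$ in a ball by using complex geometric optics (CGO) solutions whose remainders are small in $L^2$. It then couples the radius of the ball to the CGO parameter in order to absorb the error. We estimate only the largest Fourier coefficient. If the Fourier coefficients of each remainder have absolute sum at most $1/4$, the error is at most $9/16$ of the main term, and there is nothing to balance. For $\mu\geq0$ the largest coefficient is simply $\int\mu$. We also work with the weak form of \eqref{eq:main} directly. This removes the discretization of the noise, the convergence proofs for the discretized correlations, and the mean value, Caccioppoli, and $C^3$ estimates of \cite{LL}.

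Several ingredients are borrowed. The combination of Green's formula with the It\^o isometry, and the wave vectors \eqref{eq:xi}, are those of \cite{LL}. The trace theorem is used for the same purpose in \cite{WXZ}. CGO solutions go back to Faddeev and to Sylvester and Uhlmann \cite{SU}, and their construction on a shifted lattice is due to H\"ahner \cite{Hah}. We prove the version we need in full. Absorbing a convolution term into the supremum of a Fourier transform is a device that appears in inverse scattering, for example in \cite{Ramm}. The exponent $s-3$ is the analogue of the one obtained by Novikov \cite{Nov} for the Gel'fand--Calder\'on problem.

Section \ref{sec:direct} recalls the direct problem and derives Green's formula for its solution. Section \ref{sec:inverse} proves the two theorems, and Section \ref{sec:conclusion} contains closing remarks.

\section{The direct problems}\label{sec:direct}

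In this section $\mu\ge0$ is a single strength. For $\phi\in L^2(B_1)$, write $\langle f,\phi\rangle=\int_{B_1}\phi\sqrt\mu\,dW$. The It\^o isometry gives
\begin{equation}\label{eq:ito}
\E[\langle f,\phi\rangle\langle f,\psi\rangle]=\int_{B_1}\mu\,\phi\,\psi\,dx,\qquad
\E|\langle f,\phi\rangle|^2=\int_{B_1}\mu|\phi|^2dx.
\end{equation}

Let $G(x,y)=-e^{\ii k|x-y|}/(4\pi|x-y|)$, and let $\mathcal G$ be the integral operator with this kernel. As in \cite{BCL,LL}, the solution of \eqref{eq:main} is the mild solution, defined by
\begin{equation}\label{eq:LS}
u+k^2\mathcal G[qu]=u_0,\qquad u_0(x)=\langle f,G(x,\cdot)\rangle.
\end{equation}
By \eqref{eq:ito}, $\E\|u_0\|^2_{L^2(B_{2R})}<\infty$. The operator on the left of \eqref{eq:LS} is a compact perturbation of the identity on $L^2(B_{2R})$. It is injective because, when $\Im q\ge0$, a radiating solution of $Lu=0$ vanishes by Rellich's lemma and unique continuation \cite[Section 8.3]{CK}. Hence \eqref{eq:LS} has a unique solution, and $\E\|u\|^2_{L^2(B_{2R})}<\infty$.

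Multiply \eqref{eq:LS} by $(\Delta+k^2)\phi$ and integrate. Since $\mathcal G[(\Delta+k^2)\phi]=\phi$, the ordinary and stochastic Fubini theorems give the weak form
\begin{equation}\label{eq:weak}
\int_{B_{2R}}u\,L\phi\,dx=\langle f,\phi\rangle\quad\text{a.s.},\qquad \phi\in C_c^\infty(B_{2R}).
\end{equation}
Apply this to a countable dense set of test functions in the shell $1<|x|<2R$. Almost surely, $u$ solves $\Delta u+k^2u=0$ in the shell and is therefore smooth there. Interior elliptic estimates bound $u$ and $\partial_\nu u$ on $\partial B_R$ by a multiple of $\|u\|_{L^2(B_{2R})}$. The Cauchy data thus have uniformly bounded second moments, and the $F_j$ are well defined.

\begin{lemma}\label{lem:green}
If $U\in H^2(B_{2R})$ and $LU=0$, then
\[
\langle f,U\rangle=\int_{\partial B_R}(U\,\partial_\nu u-u\,\partial_\nu U)\,ds\quad\text{a.s.}
\]
\end{lemma}

\begin{proof}
Both sides of \eqref{eq:weak} are continuous in mean square with respect to the $H^2$ norm of $\phi$. We may therefore take $\phi=\chi U$, where $\chi\in C_c^\infty(B_{2R})$ equals one near $\overline{B_R}$. Since $L\phi=0$ in $B_R$,
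\[
\langle f,U\rangle=\int_{R<|x|<2R}u\,(\Delta+k^2)\phi\,dx.
\]
In this region $u$ is smooth and $(\Delta+k^2)u=0$, so Green's formula gives the claim.
\end{proof}

\section{The inverse problems}\label{sec:inverse}

From now on $\mu=\mu_1-\mu_2$. We first bound the pairing of $\mu$ with a product of solutions. Put
\[
N(U)=\|U\|_{L^2(\partial B_R)}+\|\partial_\nu U\|_{L^2(\partial B_R)}.
\]

\begin{lemma}\label{lem:pair}
If $U_1,U_2\in H^2(B_{2R})$ and $LU_1=LU_2=0$, then
\[
\Bigl|\int_{B_1}\mu\,U_1U_2\,dx\Bigr|\le M\,N(U_1)\,N(U_2).
\]
\end{lemma}

\begin{proof}
For a single strength, \eqref{eq:ito}, Lemma \ref{lem:green}, and Fubini's theorem show that $\int\mu\,U_1U_2\,dx$ is the integral over $\partial B_R\times\partial B_R$ of
\begin{multline*}
F_1(x,y)\,\partial_\nu U_1(x)\,\partial_\nu U_2(y)-F_2(x,y)\,\partial_\nu U_1(x)\,U_2(y)\\
-F_2(y,x)\,U_1(x)\,\partial_\nu U_2(y)+F_3(x,y)\,U_1(x)\,U_2(y).
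\end{multline*}
By subtraction the same holds for a difference of strengths. Now apply the Cauchy--Schwarz inequality to each term.
\end{proof}

Next we reduce both theorems to an estimate for one number. Let $\hat\mu(\eta)=\int e^{-\ii\eta\cdot x}\mu(x)\,dx$ and
\[
A=\sup_{\eta\in\R^3}|\hat\mu(\eta)|.
\]

\begin{lemma}\label{lem:peak}
There is a point $\gamma\in\R^3$ with $|\hat\mu(\gamma)|=A$, and one may take $\gamma=0$ if $\mu\ge0$. Moreover,
\begin{equation}\label{eq:peak}
A\le C(1+|\gamma|)^{-s},\qquad \|\mu\|_{L^\infty(B_1)}\le CA^{1-\frac3s}.
\end{equation}
\end{lemma}

\begin{proof}
Fix $\chi\in C_c^\infty(\R^3)$ equal to one on $B_1$, so that $\hat\mu=(2\pi)^{-3}\hat\chi*\hat\mu$. The inequality $1+|\eta|\le(1+|\eta-\zeta|)(1+|\zeta|)$ and the Cauchy--Schwarz inequality give
\[
(1+|\eta|)^s|\hat\mu(\eta)|\le C\|\chi\|_{H^s}\|\mu\|_{H^s}\le C.
\]
Since $\hat\mu$ is continuous, the supremum is attained and the first bound follows. If $\mu\ge0$, then $|\hat\mu|\le\hat\mu(0)$. Finally, Fourier inversion gives
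\[
\|\mu\|_{L^\infty}\le\int_{\R^3}\min\{A,\,C|\eta|^{-s}\}\,d\eta\le CA^{1-\frac3s}.\qedhere
\]
\end{proof}

Fix this $\gamma$, and choose orthonormal vectors $d_1,d_2$ perpendicular to it. For $t\ge0$ with $|\gamma|^2\le4(k^2+t^2)$, set
\begin{equation}\label{eq:xi}
\xi_{1,2}=-\frac\gamma2\pm\Bigl(\ii t\,d_1+\sqrt{k^2+t^2-|\gamma|^2/4}\;d_2\Bigr).
\end{equation}
Then $\xi_1+\xi_2=-\gamma$, $\xi_j\cdot\xi_j=k^2$, and $|\Im\xi_j|=t$.

\subsection{Homogeneous media}

Here plane waves suffice.

\begin{proof}[Proof of Theorem \ref{thm:homo}]
If $|\gamma|\le2k$, take $t=0$ in \eqref{eq:xi} and $U_j=e^{\ii\xi_j\cdot x}$. Then $U_1U_2=e^{-\ii\gamma\cdot x}$ and $N(U_j)\le C(1+k)$, so Lemma \ref{lem:pair} gives
\[
A\le C(1+k)^2M.
\]
This covers the case $\mu\ge0$, where $\gamma=0$. If $|\gamma|>2k$ and $k>M^{-1/s}$, then $A\le Ck^{-s}\le CM$ by \eqref{eq:peak}. In both cases the second bound in \eqref{eq:peak} yields \eqref{est:homo}.
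\end{proof}

\subsection{Inhomogeneous media}

We replace the plane waves by CGO solutions whose remainders are small, absolutely convergent sums of real-frequency exponentials.

\begin{lemma}\label{lem:cgo}
There is a constant $c_0\ge1$, depending only on $R$ and $\|q\|_{C^1}$, with the following property. Let $\xi\in\mathbb C^3$ satisfy $\xi\cdot\xi=k^2$ and
\[
t:=|\Im\xi|\ge t_0:=c_0(1+k)^4.
\]
Then $LU=0$ has a solution $U=e^{\ii\xi\cdot x}(1+v)\in H^2(B_{2R})$ such that
\[
v(x)=\sum_{m\in\Lambda}v_me^{\ii m\cdot x},\qquad \sum_{m\in\Lambda}|v_m|\le\frac14,\qquad N(U)\le Ce^{2Rt},
\]
where $\Lambda$ is a countable subset of $\R^3$.
\end{lemma}

\begin{proof}
Rotate the coordinates so that $\Im\xi=(t,0,0)$. Since $t\geq1+k$, we have $|\xi|=(k^2+2t^2)^{1/2}\le2t$. Let
\[
Q=(-\pi R,\pi R)^3\supset B_{2R},\qquad \Lambda=R^{-1}\bigl(\mathbb Z^3+(\tfrac12,0,0)\bigr).
\]
The functions $e^{\ii m\cdot x}$, $m\in\Lambda$, form an orthogonal basis of $L^2(Q)$, and $\Delta+2\ii\xi\cdot\nabla$ multiplies $e^{\ii m\cdot x}$ by $-p(m)$, where $p(m)=|m|^2+2\xi\cdot m$.

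Every $m\in\Lambda$ has $|m_1|\geq1/(2R)$, so $|p(m)|\ge|\Im p(m)|\ge t/R$. If $|m|\ge5t$, then also $|p(m)|\ge|m|(|m|-4t)\ge|m|$. Hence
\begin{equation}\label{eq:symbol}
|p(m)|\ge\frac{t+|m|}{6R},\qquad m\in\Lambda.
\end{equation}

For $g=\sum g_me^{\ii m\cdot x}\in H^1_0(Q)$, integration by parts and Parseval's identity give $\sum|m|^2|g_m|^2\le C\|g\|_{H^1}^2$. Define
\[
Tg=\sum_{m\in\Lambda}\frac{g_m}{p(m)}\,e^{\ii m\cdot x},\qquad\text{so that}\quad(\Delta+2\ii\xi\cdot\nabla)Tg=-g.
\]
By \eqref{eq:symbol} and Parseval's identity,
\begin{equation}\label{eq:T1}
t\|Tg\|_{H^1(Q)}+\|Tg\|_{H^2(Q)}\le C\|g\|_{H^1}.
\end{equation}
By \eqref{eq:symbol} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:T2}
\sum_{m\in\Lambda}\Bigl|\frac{g_m}{p(m)}\Bigr|
\le C\|g\|_{H^1}\Bigl(\sum_{m\in\Lambda}\frac1{|m|^2(t+|m|)^2}\Bigr)^{1/2}
\le\frac{C}{\sqrt t}\,\|g\|_{H^1}.
\end{equation}
For the last step, note that $|\eta|\le3|m|$ on the cube of side $1/R$ centered at $m$. The lattice sum is therefore at most a constant times $\int_{\R^3}|\eta|^{-2}(t+|\eta|)^{-2}d\eta=4\pi/t$.

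Multiplication by $q$ maps $H^1(Q)$ boundedly into $H_0^1(Q)$. By \eqref{eq:T1}, the operator $k^2qT$ has norm at most $Ck^2/t\le C/c_0$ on $H_0^1(Q)$. For $c_0$ large this is at most $1/2$, so the equation
\[
g=k^2q\,(1+Tg)
\]
has a solution $g\in H_0^1(Q)$ with $\|g\|_{H^1}\le Ck^2$. Put $v=Tg$. Then
\[
LU=e^{\ii\xi\cdot x}\bigl(-g+k^2q(1+v)\bigr)=0.
\]
By \eqref{eq:T2}, $\sum|v_m|\le Ck^2/\sqrt t\le C/\sqrt{c_0}$, which is at most $1/4$ for $c_0$ large. Finally, \eqref{eq:T1} gives $\|v\|_{H^2(Q)}\le Ck^2\le Ct$, and the trace theorem yields
\[
N(U)\le C\|U\|_{H^2(B_R)}\le Ct^3e^{Rt}\le Ce^{2Rt}.\qedhere
\]
\end{proof}

The next lemma is where the maximality of $|\hat\mu(\gamma)|$ is used.

\begin{lemma}\label{lem:key}
If $t\ge t_0$ and $|\gamma|\le2t$, then $A\le Ce^{4Rt}M$.
\end{lemma}

\begin{proof}
Let $U_j=e^{\ii\xi_j\cdot x}(1+v_j)$ be the solutions given by Lemma \ref{lem:cgo} for the vectors \eqref{eq:xi}. Multiplying out the two series, we find
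\[
U_1U_2=e^{-\ii\gamma\cdot x}\Bigl(1+\sum_n w_ne^{\ii\eta_n\cdot x}\Bigr),\qquad
\sum_n|w_n|\le\frac14+\frac14+\frac1{16}=\frac9{16},
\]
with $\eta_n\in\R^3$. Since $|\hat\mu|\le A=|\hat\mu(\gamma)|$ on $\R^3$,
\[
\Bigl|\int_{B_1}\mu\,U_1U_2\,dx\Bigr|
=\Bigl|\hat\mu(\gamma)+\sum_nw_n\,\hat\mu(\gamma-\eta_n)\Bigr|\ge\frac7{16}A.
\]
By Lemma \ref{lem:pair}, the left-hand side is at most $Ce^{4Rt}M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:inhomo}]
If $\mu\ge0$, then $\gamma=0$. Lemma \ref{lem:key} with $t=t_0$ and the second bound in \eqref{eq:peak} give \eqref{est:holder}.

For general $\mu$, use Lemma \ref{lem:key} if $|\gamma|\le2t$ and the first bound in \eqref{eq:peak} otherwise. This gives
\[
A\le C\bigl(e^{4Rt}M+t^{-s}\bigr),\qquad t\ge t_0.
\]
If $M=0$, letting $t\to\infty$ shows that $\mu=0$. If $M>0$, put $\ell=\ln(3+M^{-1})$ and consider two cases.

If $\ell\ge8Rt_0$, take $t=\ell/(8R)$. Since $\ell\geq8$, we have $M=(e^\ell-3)^{-1}\le2e^{-\ell}$. Hence $A\le C(e^{-\ell/2}+\ell^{-s})\le C\ell^{-s}$, and \eqref{eq:peak} gives
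\[
\|\mu\|_{L^\infty(B_1)}\le C\ell^{3-s}\le C\ell^{-\beta}.
\]

If $\ell<8Rt_0$, then $(1+k)^4/\ell>1/(8Rc_0)$. In this case \eqref{est:log} follows from the bound $\|\mu\|_{L^\infty(B_1)}\le C$, which is contained in \eqref{eq:peak}.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Both stability estimates of \cite{LL} follow from testing the data against one pair of solutions at the point where $|\hat\mu|$ is largest. The position of this point determines the type of estimate. For a single strength it is the origin, so the CGO parameter can be chosen independently of the data and the estimate is of H\"older type. For a difference of strengths it may be far from the origin, and the logarithm arises from this possibility.

The exponents are not claimed to be optimal. Better ones are known in the related settings of \cite{MH,QXZ}. It would be interesting to determine the best power of $k$ in \eqref{est:log}.

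\end{document}
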